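\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}
\title{Target Functions That Attain the Cut-Set Bound on the Network Function Computing Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network function computation, the sink of a directed acyclic network must evaluate with zero error a target function of symbols held by several sources. Cut-set bounds on the computing capacity are known to be tight on every network for a few linear functions, such as the identity and the sum over a finite field. We ask which functions, linear or not, have this property. Consider any function of at least five sources in which all sources have the same number of distinguishable symbols. We prove that the strong-partition bound of Guang, Yeung, Yang and Li equals the capacity on every network if and only if, up to relabeling, the function is a sum in a finite abelian group or the quotient of its inputs by a simultaneous free action of such a group. For these functions the plain min-cut bound is already exact. For symmetric functions, two-valued functions and functions of binary inputs, the characterization holds from three sources on. In particular, abelian sums are the only symmetric functions of three or more sources that obey a max-flow min-cut theorem. The converse applies to arbitrary nonlinear codes, and derives cancellation, associativity and commutativity from entropy inequalities. The case of two sources remains open.
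\end{abstract}

\section{Introduction}

We study \emph{network function computation}. Several sources in a directed acyclic network hold strings of symbols, and one sink must evaluate a target function on them, coordinate by coordinate and without error. Every node may code. The computing capacity is the largest number of evaluations per use of the network.

For multicast, the capacity of every network is given by its minimum cuts \cite{ACLY}. Much of the work on function computation has sought a theorem of the same kind, by strengthening the cut-set bound and finding cases in which it is met. The functions known to meet it on every network are all linear. This leaves a basic question: which target functions obey a max-flow min-cut theorem?

\subsection{Related Works}

Koetter \emph{et al.} \cite{KEHM} showed that a sum over a finite field can be computed at the min-cut rate. Appuswamy \emph{et al.} \cite{AFKZ} formulated the general model and proposed a cut-set bound, which is tight for the identity, for such sums, and for every function on a multi-edge tree. Huang \emph{et al.} \cite{HTYG} corrected the bound so that it holds in general. Guang, Yeung, Yang and Li \cite{GYYL} strengthened it by means of strong partitions of a cut, and their bound matched every capacity known at the time. They showed that no finite code attains it for the binary maximum on the reverse butterfly network, and asked whether it is always asymptotically achievable.

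Guang and Zhang \cite{GZ} gave a negative answer using the binary arithmetic sum. Vector-linear counterexamples followed in \cite{GSZ}. More recently, Zhang, Yang and Guang \cite{ZYG} solved one two-encoder network for every target function, and Xu and Ge \cite{XG} studied linear codes on three-layer networks. Each of these results fixes a function or a class of topologies.

The work closest to ours is that of Appuswamy and Franceschetti \cite{AF}, on linear functions and linear codes. They proved that the min-cut condition suffices for a matrix $(I\ u)$ in which the column $u$ has no zero entry, and that it does not suffice for $(I\ P)$ if $P$ has a zero entry. Over $\mathbb F_2$ this settles all linear functions. The negative part was extended to nonlinear codes in \cite{GYYL}. We know of no earlier classification that covers nonlinear functions.

\subsection{Contributions and Organization of the Paper}

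Theorem~\ref{thm:main} determines the target functions for which the bound of \cite{GYYL} is tight on every network. It assumes that all sources have equally many distinguishable symbols, and it is complete for five or more sources. Only two families occur, and both come from abelian groups. Thus strong partitions improve the bound on individual networks, but they add no function to those for which it is always exact. For every other function there is a network on which the bound is not even asymptotically achievable. Corollary~\ref{cor:main} shows that this includes the maximum, the arithmetic sum, the threshold functions and the histogram of three or more inputs.

Achievability is a modest extension of \cite{KEHM,AF}. The work lies in the converse, where no structure is assumed of either the function or the code. Its two main steps are Lemma~\ref{lem:group}, which shows that no input may erase information about the others, and Lemma~\ref{lem:abelian}, which excludes nonabelian groups.

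We use the common information of G\'acs and K\"orner \cite{GK} and conditionally independent copies as in Zhang and Yeung \cite{ZY}. Lemma~\ref{lem:span} adapts the counting argument of \cite{GYYL}, and Lemma~\ref{lem:monoid} is in the spirit of generalized associativity \cite{ABH}. Groups are known to arise from exact entropy constraints \cite{Matus}. Here the constraints hold only up to errors linear in the block length, yet they force an exact identity on single symbols.

Section~\ref{sec:model} gives the model and the existing bounds, and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:concl} lists what remains open.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Network Function Computation Model}

A network $\mN$ is a finite directed acyclic multigraph with sources indexed by $S=\{1,\dots,s\}$ and a sink that is reachable from every node. Sources have no incoming edges. Let $f:\mA^s\to\mO$ be a target function on a finite alphabet that depends on each of its arguments. In a $(k,n)$ code, source $i$ holds $x_i\in\mA^k$, and each edge carries $n$ symbols of $\mA$ computed from what is known at its tail. The sink must output the $k$ values of $f$ for every input. The computing capacity $\mC(\mN,f)$ is the supremum of $k/n$ over such codes. Functions act on strings coordinatewise, and logarithms are to base $2$ unless indicated.

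For nonempty $I\subseteq S$, call $u,u'\in\mA^I$ \emph{equivalent} if $f(u,v)=f(u',v)$ for all $v\in\mA^{S\setminus I}$. Let $f_I(u)$ be the class of $u$, and let $R_I$ be the number of classes, the footprint size of \cite{AFKZ}. Then $R=R_S$ is the number of values of $f$, and we take $\mO$ to be the set of these values. Put
\[
w_I=\max_{v\in\mA^{S\setminus I}}|f(\mA^I,v)|.
\]
Clearly $w_I\le R_I$, and $w_I$ is nondecreasing in $I$. A value $v$ is \emph{separating} for $I$ if $f(\cdot,v)$ distinguishes all $R_I$ classes.

Finally, $K_I$ denotes the finest partition of $\mA^I$ for which $f(x)$ determines the block containing $x_I$. We also write $K_I(x_I)$ for that block. It is the common part of $x_I$ and $f(x)$ in the sense of \cite{GK}.

\subsection{Existing Upper Bounds}

Let $\cut(I)$ be the least number of edges whose removal separates all sources in $I$ from the sink. The \emph{min-cut bound} is
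\[
B(\mN,f)=\min_{I\neq\emptyset}\frac{\cut(I)}{\log_{|\mA|}w_I}.
\]

For an edge set $C$, let $I_C$ be the set of sources that it separates from the sink, and let $J_C$ be the set of other sources that have a path to the tail of an edge in $C$. Let $w_{C,f}$ be the largest number of classes of $x_{I_C}$ when $x_{J_C}$ is frozen \cite{HTYG}. Then $w_{C,f}\ge w_{I_C}$, with equality if $I_C\cup J_C=S$.

A \emph{strong partition} of $C$ is a partition whose blocks separate nonempty, pairwise disjoint sets of sources. In \cite{GYYL} a count is attached to each strong partition. With $n_{C,f}$ the largest count, the \emph{strong-partition bound} is
\[
U(\mN,f)=\min_{C:\,I_C\ne\emptyset}\frac{|C|}{\log_{|\mA|}n_{C,f}}.
\]
We need only the following facts from \cite{GYYL}. They also hold for the narrower notion of strong partition used in the journal version.
\begin{enumerate}
\item[(U1)] $\mC(\mN,f)\le U(\mN,f)$.
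\item[(U2)] $w_{C,f}\le n_{C,f}\le|\mA|^s$.
\item[(U3)] If $\{C\}$ is the only strong partition of $C$, then $n_{C,f}=w_{C,f}$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:chain}
\mC(\mN,f)\le U(\mN,f)\le B(\mN,f).
\end{equation}

\section{Functions That Attain the Bound}\label{sec:main}

\subsection{The Characterization}

Call $f$ \emph{homogeneous} if $R_{\{i\}}$ has the same value $q$ for all $i$. This holds if no source has two equivalent symbols. It also holds if $f$ is symmetric. For homogeneous $f$ we keep one symbol from each class, so that source $i$ has an alphabet $\mA_i$ of $q$ inequivalent symbols. This changes neither the capacity nor any $w_I$ or $R_I$.

\begin{defn}
A homogeneous function $f$ is an \emph{abelian sum} if each $\mA_i$ can be identified with one abelian group so that
\[
f(x)=f(x')\iff x_1+\dots+x_s=x'_1+\dots+x'_s.
\]
It is a \emph{diagonal quotient} by a group $D$ if $D$ acts freely on each $\mA_i$ and
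\[
f(x)=f(x')\iff x'=(\gamma x_1,\dots,\gamma x_s)\text{ for some }\gamma\in D.
\]
\end{defn}

\begin{example}
The diagonal quotient by the trivial group is the identity function. If $D$ is abelian of order $q$, the quotient is equivalent to $(x_2-x_1,\dots,x_s-x_1)$. For intermediate orders, each symbol has a part that the sink needs in full and a part in $D$ of which it needs only the differences.
\end{example}

\begin{thm}\label{thm:main}
Let $f$ be homogeneous with $s\ge3$. If $s\le4$, assume also that $R\le q$ or $R\ge q^2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mC(\mN,f)=U(\mN,f)$ for every network $\mN$.
\item[(b)] $\mC(\mN,f)=B(\mN,f)$ for every network $\mN$.
\item[(c)] $f$ is an abelian sum or a diagonal quotient by an abelian group.
\end{enumerate}
\end{thm}

By \eqref{eq:chain}, (b) implies (a). We prove that (c) implies (b) in Section~\ref{sec:ach}, and that (a) implies (c) in Section~\ref{sec:conv}.

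\subsection{Symmetric, Two-Valued and Binary Functions}

For the classes most often studied, no further assumption is needed.

\begin{cor}\label{cor:main}
Let $s\ge3$.
\begin{enumerate}
\item A symmetric function satisfies (a) if and only if it is an abelian sum.
\item A two-valued function satisfies (a) if and only if it is equivalent to $h_1(x_1)\oplus\dots\oplus h_s(x_s)$ for some maps $h_i:\mA\to\{0,1\}$.
\item A function on $\{0,1\}^s$ satisfies (a) if and only if it is equivalent to the identity, the parity, or $(x_1\oplus x_2,\dots,x_1\oplus x_s)$.
\end{enumerate}
\end{cor}

Here two functions are equivalent if they differ by a relabeling of their values. An abelian sum has $q$ values, and it is injective in each argument whatever the other arguments are. The arithmetic sum and the histogram fail the first property. The maximum, the threshold functions and the product in a finite field fail the second. For each of them the strong-partition bound therefore exceeds the capacity of some network.

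\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{sec:ach}

The identity function is computed at rate $B(\mN,f)$ by routing \cite{AFKZ}. So let $D$ be a nontrivial abelian group, of order $d$, that defines the sum or the quotient.

Over $n'$ uses, an edge can carry $\lfloor n'\log|\mA|/\log d\rfloor$ elements of $D$, and we regard it as that many parallel edges. Fix a rate below $B(\mN,f)$, and let $k$ be this rate times $n'$, rounded down. For large $n'$, the new network satisfies
\begin{equation}\label{eq:cuts}
\cut(I)\ge k\log w_I/\log d+s\qquad\text{for all nonempty }I.
\end{equation}

We use the following form of algebraic network coding \cite{KM}. Give each source $N$ input ports and the sink $P$ output ports. Suppose that we are given several sets of at most $P$ input ports, each joined to the sink by edge-disjoint paths, one path per port. Routing shows that for each set a maximal minor of its columns in the transfer matrix is a nonzero polynomial in the coding coefficients, over any prime field $\mathbb F_p$. For large $n$ these polynomials have a common non-root in $\mathbb F_{p^n}$.

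Write the coefficients as $n\times n$ matrices over $\mathbb F_p$ and lift them to the integers. This gives a code for $n$ uses, with a $Pn\times sNn$ transfer matrix $T$ in which the columns of each given set are independent modulo $p$. We apply it to the $p$-component of $D$, which is a module over some $\mathbb Z/p^e$. We do so for each prime $p\mid d$, with a common $n$. Recall that a matrix is invertible over $\mathbb Z/p^e$ if it is invertible modulo $p$.

\emph{Abelian sums.} Here $w_I=q=d$. Take $N=P=k$, and as the given sets take the ports of each single source. By \eqref{eq:cuts} the paths exist. Then $T=(T_1,\dots,T_s)$ with each $T_i$ invertible. If source $i$ sends $T_i^{-1}x_i$, the sink receives the sum.

\emph{Diagonal quotients.} Here $w_I=q^{|I|}$ for $I\ne S$, and $w_S=q^s/d$. Write each symbol as an element of $D$ together with the name of its orbit. Encode $k$ orbit names by $k'=\lceil k\log(q/d)/\log d\rceil$ elements of $D$, and put $N=k+k'$ and $P=sN-k$. By \eqref{eq:cuts}, $\cut(I)\ge|I|N$ for $I\neq S$, and $\cut(S)\ge P$. By Menger's theorem we may take as given sets the ports of any $s-1$ sources, and also some set of $P$ ports.

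Then $T$ is onto, so it splits, and its kernel is the image of a matrix with $kn$ columns and row blocks $L_1,\dots,L_s$, one for each source. Modulo $p$, a kernel vector that vanishes at one source is zero. Hence $L_i$ has independent columns modulo $p$ and extends to an invertible matrix $Q_i=(L_i\ *)$. Source $i$ applies $Q_i$ to its $kn$ group elements followed by its $k'n$ encoded names. Two inputs now produce the same output exactly when their names agree and their group elements differ by a shift common to all sources. So the sink computes $f$.

In both cases $kn$ values are computed in $n'n$ uses. This proves that (c) implies (b).

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:conv}

\subsection{Test Networks}

A \emph{test network} is a network whose links either have a real capacity $c\ge0$ or are \emph{wide}. A wide link conveys everything known at its tail. A node \emph{sees} a source if a wide link joins the source to it. A \emph{relay of capacity $c$} is a node with a link of capacity $c$ to the sink. A message can be delivered to several nodes by following its link with wide links. Now $\cut(I)$ denotes total capacity, with wide links counted as infinite.

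\begin{defn}
A test network is \emph{admissible} if $\cut(I)\ge\log w_I$ for all nonempty $I$. An \emph{$\eta$-code} of length $k$ sends one of at most $2^{k(c+\eta)}$ messages on each link of capacity $c$, and satisfies
\[
H(f(x)\mid M)\le\eta k
\]
for \emph{every} joint distribution of the input strings, where $M$ is all that reaches the sink. The function $f$ is \emph{cut-tight} if every admissible test network has an $\eta$-code for every $\eta>0$.
\end{defn}

\begin{lemma}\label{lem:hub}
A function that satisfies (a) is cut-tight.
\end{lemma}
\begin{IEEEproof}
Take an admissible test network and an integer $L\ge 2$. Add a node that sees all sources and has a single edge $e^*$ to the sink. Replace each link of capacity $c$ by $\lfloor Lc\rfloor+1$ parallel edges, and each wide link by $\lceil Ls\log|\mA|\rceil$ parallel edges. Call the result $\mN$.

We claim that $|C|/\log_{|\mA|}n_{C,f}\ge L\log|\mA|$ whenever $I_C\ne\emptyset$. If $C$ contains all edges of a wide link, this follows from (U2). Otherwise, every subset of $C$ that separates a source contains $e^*$. So $\{C\}$ is the only strong partition, and $I_C\cup J_C=S$. By (U3), $n_{C,f}=w_{I_C}$. The claim follows because $|C|\ge L\log w_{I_C}$ by admissibility.

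By (a), $\mN$ has a $(k,n)$ code with $k\ge(L-1)n\log|\mA|$. It sends at most $k(Lc+1)/(L-1)$ bits on a link of capacity $c$, and at most $k/(L-1)$ bits on $e^*$. For large $L$, discarding $e^*$ leaves an $\eta$-code.
\end{IEEEproof}

Given a test network, we consider a sequence of $\eta$-codes with $\eta\to0$. We write $a\approx b$ if $(a-b)/k\to0$, and $a\lesssim b$ if $\limsup(a-b)/k\le0$. The index $\tau$ runs over the $k$ coordinates. Inputs are \emph{balanced} if they are i.i.d.\ over $\tau$, with $f(x)$ uniform and with $x$ uniform on each fibre of $f$.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item Let $(x_J,T)$ have any distribution, and let $x_{S\setminus J}$ be uniform and independent of it. Then
\[
H(f_J(x_J)\mid T)\le|\mA|^sH(f(x)\mid T,x_{S\setminus J}).
\]
\item Suppose that $f(x)$ is uniform on $\mO^k$, and that the links bringing nonconstant messages to the sink have total capacity $\log R$. Then $H(M\mid f(x))\approx0$. Moreover, any family of these messages has joint entropy $\approx k$ times its total capacity.
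\item Let the inputs be i.i.d.\ over $\tau$ with a fixed distribution of full support. If $T$ is a function of $x_I$ and $H(T\mid f(x))\approx0$, then $H(T\mid K_I(x_I))\approx0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Put $Z=f_J(x_J)$. By the chain rule,
\[
H(f(x)\mid T,x_{S\setminus J})\ge|\mA|^{-s}\sum_\tau\sum_vH(f(x_{J,\tau},v)\mid T,Z_{<\tau}).
\]
The values $f(x_{J,\tau},v)$, taken over all $v$, determine $Z_\tau$. So the inner sum is at least $H(Z_\tau\mid T,Z_{<\tau})$.

2) We have $k\log R=H(f(x))\lesssim I(M;f(x))\le H(M)\lesssim k\log R$. This gives the first claim. The second follows from subadditivity, since no message has entropy much above $k$ times its capacity.

3) This is the theorem of G\'acs and K\"orner \cite{GK}, and we include a proof. Put $\xi=x_I$, $\zeta=f(x)$, $K=K_I(\xi)$ and $V_\tau=(T,\xi_{<\tau},K_{>\tau})$. Then $V_\tau-\xi_\tau-\zeta_\tau$ is a Markov chain, and
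\[
H(T\mid K)=\sum_\tau I(V_\tau;\xi_\tau\mid K_\tau),\qquad
H(T\mid\zeta)\ge\sum_\tau I(V_\tau;\xi_\tau\mid\zeta_\tau).
\]
The summands are the expectations of two continuous nonnegative functions, $\psi$ and $\phi$ respectively, of the posterior law of $\xi_\tau$ given $V_\tau$. If $\phi$ vanishes, the ratio of posterior to prior is constant on each block of $K_I$, and then $\psi$ vanishes. By compactness, for every $\epsilon>0$ there is a constant $c_\epsilon$ with $\psi\le\epsilon+c_\epsilon\phi$. Hence $H(T\mid K)\le\epsilon k+c_\epsilon H(T\mid\zeta)$.
\end{IEEEproof}

We call a situation as in part 2) \emph{saturated}.

\subsection{The Footprint Sizes}

\begin{lemma}\label{lem:basic}
Let $f$ be cut-tight.
\begin{enumerate}
\item $w_I=R_I$ for every $I$. Thus every $I$ has a separating value.
\item Every $f_J$, as a function of the sources in $J$, is cut-tight.
\item $K_{S\setminus\{i\}}$ has at least $R/R_{\{i\}}$ blocks.
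\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let a relay of capacity $\log w_I$ see $I$, and let the sink see the other sources. This network is admissible. Make $f_I(x_I)$ uniform and the other inputs uniform and independent of $x_I$. By Lemma~\ref{lem:tools}.1, the relay's message leaves entropy $\approx 0$ in $f_I(x_I)$. So $R_I\le w_I$.

2) Take a network that is admissible for $f_J$, and let the sink see the other sources. Since $f$ is a function of $f_J$ and $x_{S\setminus J}$, the result is admissible for $f$. By Lemma~\ref{lem:tools}.1, an $\eta$-code for $f$ gives an $|\mA|^s\eta$-code for $f_J$.

3) Let a relay of capacity $\log R_{\{i\}}$ see all sources, and let a relay of capacity $\log(R/R_{\{i\}})$ see all but $i$. This is the topology of \cite{GZ,ZYG}. It is admissible, and it is saturated under balanced inputs. The second message has entropy $\approx k\log(R/R_{\{i\}})$, and entropy $\approx0$ given $K_{S\setminus\{i\}}$.
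\end{IEEEproof}

From now on $f$ is homogeneous and cut-tight, and $r=\log q$. Note that $f_J$ is homogeneous, and that it has the same footprint sizes as $f$ on subsets of $J$.

\begin{lemma}\label{lem:span}
$R_I=\min\{q^{|I|},R\}$ for every $I$.
\end{lemma}
\begin{IEEEproof}
Suppose that $R_J<q^{|J|}$ and $l\notin J$. Put $g=f_{J\cup\{l\}}$ and $R'=R_{J\cup\{l\}}$. We show that $R'=R_J$. Repeating this gives $R_J=R$, and the lemma follows because always $R_I=w_I\le R$.

For each $i\in J$, let a relay of capacity $r$ see $i$ and $l$, and call its message $M_i$. Give $l$ a direct link to the sink that brings the total capacity to $\log\max\{q^{|J|},R'\}$. This network is admissible for $g$.

Let $a$ be a value of $x_l$ that is separating for $J$. Let $\Omega$ consist of all inputs of $g$ with $x_l=a$, together with one preimage of each value that $g(\cdot,a)$ misses. Then $|\Omega|=q^{|J|}+R'-R_J$. Draw the inputs i.i.d.\ and uniformly from $\Omega$. The value of $g$ determines $x_l$, and it determines the whole input unless $x_l=a$.

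For $i\in J$, the entropy $H(g_{\{i,l\}}(x_i,x_l)\mid M_i,x_l)$ depends only on the law of $(x_i,x_l)$. Making the other inputs uniform and independent, we see from Lemma~\ref{lem:tools}.1 that it is $\approx0$. Since $a$ is separating, the class of $(x_i,a)$ determines $x_i$. Hence $H(x\mid M)\approx0$ under the distribution on $\Omega$, and so
\[
q^{|J|}+R'-R_J\le\max\{q^{|J|},R'\}.
\]
As $R_J<q^{|J|}$, this forces $R'\le R_J$. The reverse inequality holds because $w_I$ is monotone.
\end{IEEEproof}

If $R=q^s$, then $f$ is the identity. Otherwise, define $t$, $d$ and $\alpha$ by
\[
q^{t-1}\le R<q^t,\qquad d=q^t/R,\qquad \alpha=\log d.
\]
Then $2\le t\le s$ and $0<\alpha\le r$. Call a function \emph{Latin} if any two distinct inputs with the same value differ in every argument.

\subsection{The Case $s=t$}

\begin{lemma}\label{lem:latin}
Let $s=t$.
\begin{enumerate}
\item If $f$ is Latin, then each $K_{\{i\}}$ has $q/d$ blocks of size $d$, and projection to the $i$th argument maps each fibre of $f$ bijectively onto a block.
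\item If $t\ge3$, then $f$ is Latin, and it is a diagonal quotient by a group of order $d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix a spanning tree on $S$. Give each source a direct link of capacity $r-\alpha$ to the sink. For each edge $ij$ of the tree, let a relay of capacity $\alpha$ see $i$ and $j$. A proper subset $I$ meets at least $|I|$ edges, so $\cut(I)\ge|I|r$. Also $\cut(S)=\log R$. The network is therefore admissible, and it is saturated under balanced inputs.

By Lemma~\ref{lem:tools}, the direct message of $i$ has entropy $\approx k(r-\alpha)$, and entropy $\approx0$ given $K_{\{i\}}$. So $K_{\{i\}}$ has at least $q/d$ blocks. Likewise, $M$, and hence $f(x)$, has entropy $\approx0$ given the values $K_{\{i,j\}}$ on the edges. The inputs are i.i.d.\ with full support, so these values determine $f(x)$ exactly. For every spanning tree we obtain
\begin{equation}\label{eq:tree}
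f(x)=f(x')\iff K_{\{i,j\}}(x_i,x_j)=K_{\{i,j\}}(x'_i,x'_j)\text{ for all edges }ij.
\end{equation}

1) With $x_i$ fixed, $f$ takes $q^{t-1}$ distinct values. Symbols in different blocks of $K_{\{i\}}$ give disjoint sets of values, and $R=(q/d)q^{t-1}$. So there are exactly $q/d$ blocks, and symbols in one block give the same set of values. Hence each fibre projects bijectively onto a block. For every $x$, the blocks of $x_1$ and of $x_2$ thus have equal size. It follows that all blocks have the same size, which is $d$.

2) Suppose that $f(x)=f(x')$ and $x_i=x_i'$, and let $j\ne i$. Apply \eqref{eq:tree} to the star centred at $i$. It shows that replacing $x_j$ by $x'_j$ preserves $f$ on every input whose $i$th symbol is $x_i$. For $l\notin\{i,j\}$ it follows that $K_{\{j,l\}}(x_j,u)=K_{\{j,l\}}(x'_j,u)$ for all $u$. The star centred at $l$ now shows that $x_j$ and $x_j'$ are equivalent, hence equal. So $f$ is Latin.

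Let $D$ be the group of tuples $\gamma=(\gamma_1,\dots,\gamma_t)$ of permutations of the alphabets such that $f(\gamma x)=f(x)$ for all $x$. If $\gamma_i$ fixes a symbol, then $\gamma$ fixes every input containing that symbol, because $f$ is Latin. Then $\gamma_j$ is the identity for $j\ne i$, and by the same argument so is $\gamma_i$. Thus $D$ acts freely on each alphabet. It remains to show that if $f(u)=f(u')$, then $\gamma u=u'$ for some $\gamma\in D$.

By part 1), each $x$ with $x_1=u_1$ has a unique \emph{partner} $x'$ with $x_1'=u_1'$ and $f(x')=f(x)$. For $j\ne1$, the symbol $x'_j$ depends only on $x_j$. Indeed, suppose that two inputs with the same $x_j$ have partners with $j$th symbols $b$ and $b'$. Then $K_{\{1,j\}}(u'_1,b)=K_{\{1,j\}}(u'_1,b')$. By the star centred at $1$, replacing $b$ by $b'$ in the first partner preserves $f$, so $b=b'$. We may therefore write $x'_j=\gamma_j(x_j)$ with $\gamma_j$ a permutation.

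The same construction with source $2$ in place of source $1$ gives permutations $\gamma'_j$ for $j\ne2$. An input that begins with $(u_1,u_2)$ has the same partner in both constructions, so $\gamma'_j=\gamma_j$ for $j\ge3$. Put $\gamma_1=\gamma_1'$. Then $\gamma$ preserves $K_{\{3,j\}}$ for every $j\ne3$. By \eqref{eq:tree} for the star centred at $3$, we get $\gamma\in D$. Finally, $\gamma u=u'$.
\end{IEEEproof}

\begin{lemma}\label{lem:abelian}
If $s=t\ge3$, the group $D$ of Lemma~\ref{lem:latin} is abelian.
\end{lemma}
\begin{IEEEproof}
\emph{The network.} Call the first three sources $x,y,w$. Every source has a direct link of capacity $r-\alpha$. For each $j\ge4$, a relay of capacity $\alpha$ sees $w$ and source $j$. All remaining links that are not wide have capacity $\alpha/2$. Source $y$ emits two messages $F_1$ and $F_2$, and a node that receives both emits $F_3$. Sources $x$ and $w$ emit two messages each. Four relays receive, respectively,
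\begin{itemize}
\item $F_1$ and the first message of $x$;
\item $F_3$ and the second message of $x$;
\item $F_2$ and the first message of $w$;
\item $F_3$ and the second message of $w$.
\end{itemize}

To check admissibility, consider the tree with edges $xy$, $yw$ and $wj$ for $j\ge4$. Either endpoint of an edge can send a flow of value $\alpha$ through the relays belonging to that edge. For $y$, one of $F_1,F_2$ goes to its relay and the other passes through $F_3$. Root the tree at any source and let every other source use its parent edge. These flows are disjoint, and together with the direct links they give the required cuts.

\emph{Reduction to the group.} Write each symbol as an element of $D$, acted on from the left, together with the name of its orbit. Uniform inputs are balanced and saturate the network. By Lemma~\ref{lem:tools}, the direct messages have entropy $\approx0$ given the orbit names. Hence we can fix the strings of names so that the relay messages leave entropy $\approx0$ in
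\[
z=\bigl(x^{-1}y,\ w^{-1}y,\ (w^{-1}x_j)_{j\ge4}\bigr).
\]
Here the inputs are now independent and uniform on $D^k$. The relays are saturated for $z$. Put $h=k\alpha/2$, so that each input has entropy $2h$.

Let $P$ be the message of one of the four relays. Say that it is computed from $F=F(y)$ and $T=T(x)$; the relays of $w$ are treated in the same way. Put $\zeta=x^{-1}y$. The other components of $z$ are independent of $(x,y)$, so $H(P\mid\zeta)=H(P\mid z)\approx0$. Since $\zeta$ is independent of $x$, we have $I(P;x)\le H(P\mid\zeta)\approx0$. Thus $H(P\mid T)\ge H(P\mid x)\approx h$, which gives $H(F\mid P,T)\approx0$. Therefore
\begin{equation}\label{eq:FT}
H(F\mid T,\zeta)\approx0.
\end{equation}
The same reasoning, applied to the two relays of $x$ together, gives $H(F_1,F_3)\approx2h$. Likewise $H(F_2,F_3)\approx2h$. As $F_3$ is a function of $(F_1,F_2)$, we obtain
\begin{equation}\label{eq:two}
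H(y\mid F_i,F_j)\approx0\qquad(i\ne j).
\end{equation}

\emph{A random step that preserves $F$.} Let $(x',y')$ be a conditionally independent copy of $(x,y)$ given $(\zeta,T,F)$, and put $\nu=y^{-1}y'$. Let $C_\tau$ be the conjugacy class of $\nu_\tau$, and let $C=(C_\tau)_\tau$. We claim that
\begin{equation}\label{eq:nu}
H(\nu\mid y)\gtrsim h,\qquad H(\nu)\lesssim h,\qquad H(\nu\mid C)\gtrsim\sum_\tau\E\log|C_\tau|.
\end{equation}
For the first claim, \eqref{eq:FT} gives
\[
H(y'\mid y)\ge H(x\mid\zeta,T,F)\approx H(x\mid T)\gtrsim h.
\]

For the second, let $x''$ be a new uniform input. Put $\zeta_1=x''^{-1}y$ and $\zeta_2=x''^{-1}y'$. Then $\zeta_1$ is independent of $\nu=\zeta_1^{-1}\zeta_2$. The inputs $(x'',y)$ and $(x'',y')$ both have the original distribution, and they produce the same relay message $P''$. Hence
\[
H(\nu)=H(\zeta_2\mid\zeta_1)\le H(P''\mid\zeta_1)+H(\zeta_2\mid P'')\approx h.
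\]

For the third, note that $\nu=\zeta^{-1}\nu'\zeta$ with $\nu'=x^{-1}x'$. Also,
\[
I(\zeta;x,x')=H(x'\mid x)-H(x'\mid x,\zeta)\le H(x\mid T)-H(x\mid\zeta,T,F)\approx0.
\]
Given $\nu$ and $\nu'$, the symbol $\zeta_\tau$ lies in a known coset of a centralizer, of size $d/|C_\tau|$. Since $\nu'$ determines $C$,
\[
k\log d\approx H(\zeta\mid\nu')\le H(\nu\mid C)+\sum_\tau\E\log(d/|C_\tau|).
\]
This proves \eqref{eq:nu}.

\emph{Three steps commute.} Given $y$, take such steps to $y_1,y_2,y_3$, conditionally independently, for $F=F_1,F_2,F_3$. Put $\nu_i=y^{-1}y_i$, and let $C^i$ be its string of classes. By \eqref{eq:nu}, $I(y;\nu_i)\approx0$. By conditional independence, $I(y;\nu_i,\nu_j)\approx0$ and $I(\nu_i;\nu_j)\approx0$ for $i\ne j$.

Let $\{i,j,l\}=\{1,2,3\}$ and $\omega=\nu_i^{-1}\nu_j=y_i^{-1}y_j$. By \eqref{eq:two}, $H(y_i,y_j)\approx H(y,y_i,y_j)\approx4h$. Hence $H(\omega)\ge H(y_j\mid y_i)\approx2h$. This yields
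\begin{equation}\label{eq:omega}
H(\nu_i,\nu_j\mid\omega)\approx0,\qquad H(\omega\mid\nu_l)\ge H(\omega\mid y)\approx k\log d.
\end{equation}
From \eqref{eq:nu}, the near independence of $\nu_i$ and $\nu_j$, and \eqref{eq:omega},
\[
\sum_\tau\E\log(|C^i_\tau||C^j_\tau|)\lesssim H(\nu_i,\nu_j\mid C^i,C^j)\lesssim H(\omega\mid C^i,C^j)\le\sum_\tau\E\log|(C^i_\tau)^{-1}C^j_\tau|.
\]
If two elements $a,b$ do not commute, conjugating both by $ab$ gives a second factorization of $ab$ from the same two classes. The product of the classes is then strictly smaller than the product of their sizes. So $\nu_{i,\tau}$ and $\nu_{j,\tau}$ commute for all but $o(k)$ coordinates, in expectation. This holds for all three pairs. Consequently $\nu_{l,\tau}$ commutes with $\omega_\tau$ for all but $o(k)$ coordinates.

By \eqref{eq:omega} and Pinsker's inequality, $\omega_\tau$ is close to uniform given $\nu_{l,\tau}$, on average over $\tau$. A noncentral element commutes with at most half of $D$. Thus $\nu_{l,\tau}$ is central for all but $o(k)$ coordinates, for each $l$. The same is then true of $\omega_\tau$. As $\omega_\tau$ is close to uniform on average, $D$ equals its centre.
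\end{IEEEproof}

\subsection{The Case $s>t$}

By Lemmas~\ref{lem:basic} and~\ref{lem:span}, we may pass to any $t+1$ sources without changing $R$.

\begin{lemma}\label{lem:power}
Let $s=t+1$, and suppose that $f_J$ is Latin whenever $|J|=t$. Then $R=q^{t-1}$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\alpha<r$. For $|J|=t$ and $i\in J$, let $K_i^J$ be the partition $K_{\{i\}}$ of the function $f_J$. We first show that it does not depend on $J$.

Give each source a direct link of capacity $r-\alpha$, and let a relay of capacity $(t-1)\alpha$ see all sources. This network is admissible. Fix the source outside $J$ at a separating value and make the others uniform. By Lemma~\ref{lem:latin}.1, $f(x)$ is uniform, so the network is saturated. The direct message $M_i$ then satisfies
\[
H(M_i\mid K_i^J)\approx0,\qquad H(M_i)\approx k(r-\alpha)=H(K_i^J).
\]
Hence also $H(K_i^J\mid M_i)\approx0$. These statements involve only the uniform string $x_i$, so $H(K_i^J\mid K_i^{J'})\approx0$ for any $J,J'$ containing $i$. The partitions therefore coincide, and we call their blocks the blocks of source $i$.

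Next, arrange the sources in a cycle and put $c=\min\{r-\alpha,\ (\log R)/(t+1)\}$. Let a relay of capacity $c$ see each adjacent pair, and let a relay of capacity $\log R-(t+1)c$ see all sources. A set $I$ with $|I|\le t$ misses at most $t-|I|$ pairs. So $\cut(I)=\log R$ if $|I|\ge t$, and otherwise
\[
\cut(I)\ge tr-\alpha-(t-|I|)(r-\alpha)\ge|I|r.
\]
The network is admissible, and it is saturated under balanced inputs. By Lemma~\ref{lem:tools}, the tuple $K^*=(K_{\{i,i+1\}})_i$ has single-letter entropy at least $(t+1)c$. This exceeds $t(r-\alpha)$.

On the other hand, apply Lemma~\ref{lem:latin}.1 to $J=S\setminus\{i+1\}$. It shows that $x_i$ can be moved anywhere in its block while $x_{i+1}$ and $f(x)$ stay fixed. The same holds with $i$ and $i+1$ exchanged. So $K^*$ is a function of the blocks of the $t+1$ symbols. It is also a function of $f(x)$, and every value of $f$ occurs with the last source fixed at a separating value. Hence $K^*$ takes at most $(q/d)^t=2^{t(r-\alpha)}$ values, a contradiction.
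\end{IEEEproof}

\begin{lemma}\label{lem:shift}
It is impossible that $s>t\ge3$.
\end{lemma}
\begin{IEEEproof}
We may take $s=t+1$. By Lemmas~\ref{lem:latin} and~\ref{lem:power}, $R=q^{t-1}$, and each $f_{S\setminus\{i\}}$ is a diagonal quotient by a group $D_i$ of order $q$.

If any two sources $i,l$ are fixed, $f$ is a bijection from the remaining inputs onto $\mO$. When $x_i$ is separating for $S\setminus\{i\}$, this holds because $f_{S\setminus\{i\}}$ is Latin. Hence every value of $x_l$ is separating for $S\setminus\{l\}$. As $f_{S\setminus\{l\}}$ is Latin, the claim follows for all $x_i$.

Call the sources $x_1,\dots,x_{t-1},y,y'$. For $i=1,2$, an orbit of $D_i$ on the pairs $(y,y')$ is the graph of a bijection $\theta_i$. Let $m-1$ be the order of the permutation $\pi=\theta_1^{-1}\theta_2$.

\emph{The network.} Sources $y$ and $y'$ emit messages $Y_j$ and $Y_j'$, for $j\in\mathbb Z/m$, each of capacity $r/m$. For each $j$ there are two relays of capacity $r/m$. One computes $M_{1,j}$ from $(x_1,Y_j,Y'_j)$, and the other computes $M_{2,j}$ from $(x_2,Y_j,Y'_{j+1})$. For $3\le i\le t-1$, a relay of capacity $r$ sees $x_i$ and receives all $Y_j$ and $Y_j'$. Any $t-1$ sources have disjoint flows of value $r$, since $y$ and $y'$ can use the relays of absent sources $x_i$. So the network is admissible.

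Let $x_1,\dots,x_{t-1}$ be uniform, mutually independent, and independent of $(y,y')$. Whatever the law of $(y,y')$, the network is saturated. Given $(x_1,y')$, the value $f(x)$ is in bijection with $(y,x_2,\dots,x_{t-1})$. The relays other than those of $x_1$ have total capacity $(t-2)r$. Therefore
\begin{equation}\label{eq:recover}
H\bigl(y\mid (M_{1,j})_j,x_1,y'\bigr)\approx0.
\end{equation}
Taking $y$ and $y'$ uniform and independent gives $H(y\mid(Y_j)_j)\approx0$. So for uniform $y$, each $Y_j$ has entropy $\approx kr/m$, and $I(Y_j;Y_{-j})\approx0$, where $Y_{-j}$ denotes the other messages. By symmetry the same holds for $y'$.

Now take $y$ uniform and $y'=\theta_1y$. By the choice of $\theta_1$, the class of $(x_2,\dots,x_{t-1},y,y')$ is independent of $y$. So $f(x)$ is independent of $y$ given $x_1$. Hence
\[
H(M_{1,j}\mid x_1)=H(M_{1,j}\mid x_1,f(x))\approx0.
\]
Keep the pair $(Y_j,Y'_j)$, and redraw $y$ given $Y_j$ and $y'$ given $Y'_j$, independently. The last estimate is unchanged, since it depends only on the law of $(x_1,Y_j,Y_j')$. The other messages $M_{1,j'}$ are functions of $(x_1,Y_{-j},y')$, so \eqref{eq:recover} gives $H(Y_j\mid Y_{-j},y')\approx0$. Moreover $y'-Y'_j-Y_j-Y_{-j}$ is a Markov chain, so $I(Y_j;Y_{-j}\mid y')\approx0$. It follows that $H(Y_j\mid Y_j')\approx0$.

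Write $V\sim V'$ if $H(V\mid V')+H(V'\mid V)\approx0$. Since $H(Y_j)\approx H(Y'_j)$, we have shown that $Y_j(y)\sim Y'_j(\theta_1y)$ for uniform $y$. The relays of $x_2$ give in the same way $Y_j(y)\sim Y'_{j+1}(\theta_2y)$. Thus $Y_j(y)\sim Y_{j+1}(\pi y)$. After $m-1$ steps we reach $Y_0(y)\sim Y_{m-1}(y)$. But these two messages are nearly independent and have entropy $\approx kr/m$, a contradiction.
\end{IEEEproof}

\subsection{The Case $t=2$}

Assume now that $t=2$, and that either $R=q$ and $s\ge3$, or $R>q$ and $s\ge5$. Put $S_0=\{1\}$ in the first case and $S_0=\{1,2\}$ in the second. Then $R_{S_0}=R$. Fix a separating value $a=(a_j)_{j\notin S_0}$, and put $y=f(x_{S_0},a)$. This ranges over all of $\mO$.

\begin{lemma}\label{lem:monoid}
There is a commutative monoid $\mM$ of maps $\mO\to\mO$, with $|\mM|=R$, and there are injections $T_j:\mA_j\to\mM$ for $j\notin S_0$, such that $T_j(a_j)$ is the identity and
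\begin{equation}\label{eq:prod}
f(x)=\Bigl(\prod_{j\notin S_0}T_j(x_j)\Bigr)y.
\end{equation}
The images $\mT_j$ satisfy $\mT_j\mT_l=\mM$ for $j\ne l$. If $R=q$, then every $\mT_j$ equals $\mM$.
\end{lemma}
\begin{IEEEproof}
Let $T_j(u)y$ be the value of $f$ when $a_j$ is replaced by $u$ in $(x_{S_0},a)$. This is well defined, because $y$ determines the class of $x_{S_0}$. The set $S_0\cup\{j\}$ has $R$ classes, so the remaining entries of $a$ are separating for it. Thus $(x_{S_0},u)$ is equivalent to $(x'_{S_0},a_j)$ whenever $f(x'_{S_0},a)=T_j(u)y$.

Eliminating the arguments one at a time gives \eqref{eq:prod}, with the factors in any order. So maps belonging to different sources commute. For $I$ disjoint from $S_0$, the classes of $x_I$ correspond bijectively to the products $\prod_{j\in I}T_j(x_j)$. Hence $|\mT_j|=q$, and each product of two or more different sets $\mT_j$ has $R$ elements.

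Every $\mT_j$ contains the identity. So all these products equal one set $\mM$. If $R=q$, then also $\mT_j=\mM$, and $\mM$ is closed and commutative. If $s\ge5$, then for each $j$ we can write $\mM=\mT_l\mT_{l'}$ with $j,l,l'$ distinct. So $\mT_j$ commutes with $\mM$, and $\mT_j\mM=\mM$. Again $\mM$ is closed and commutative.
\end{IEEEproof}

The next lemma is the central step. If $\mM$ is not a group, some source can erase information. We force it to do so on wires that it reaches only by crossing another wire that is already full. The crossing cannot tell those wires where to erase.

\begin{lemma}\label{lem:group}
$\mM$ is a group.
\end{lemma}
\begin{IEEEproof}
Suppose not. Choose a non-invertible $\mu_0\in\mM$ for which $\mu_0\mM$ is maximal. It is not injective, since the inverse of a permutation is one of its powers. For $j\ne l$, write $\mu_0$ as a product of elements of $\mT_j$ and $\mT_l$. One factor is non-invertible, and by maximality this factor and $\mu_0$ are multiples of each other. They therefore induce the same partition of $\mO$. So all but at most one of the sets $\mT_j$ contain a map with this partition, and all of them do if $R=q$.

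Hence there are two sources outside $S_0$, which we call $x$ and $w$, with maps $\mu$ and $\mu'$ that induce the same partition and are not injective. For uniform $y\in\mO^k$ we have $H(y\mid\mu y)=\kappa k$, where $0<\kappa\le\log R$. Fix an integer $m>(\log R)/\kappa$, and put $\lambda=(\log R)/m<\kappa$.

\emph{The network.} All the following messages have capacity $\lambda$.
\begin{itemize}
\item A node that sees $S_0$ emits $Y_0,\dots,Y_{m-1}$.
\item For each $i$, a node that receives $Y_i$ and sees $w$ emits $P_i$.
\item The message $P_0$ enters a chain of nodes $c_1,\dots,c_m$, all of which see $x$. For $1\le i<m$, the node $c_i$ emits $E_i$, which is delivered to $c_{i+1}$ and to relay $i$.
\item For $1\le i<m$, relay $i$ receives $E_i$ and $P_i$ and sends $Z_i$ to the sink. The node $c_m$ sends $Z_0$ to the sink.
\end{itemize}
The sink sees all other sources, which we fix at their values in $a$. The source $w$ and each source in $S_0$ have a flow of value $m\lambda=\log R$ along the $m$ wires. So does $x$, by way of $E_1,\dots,E_{m-1}$ and $Z_0$. The network is admissible.

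\emph{Two experiments.} Let $y$ be uniform on $\mO^k$, with $x_{S_0}$ a fixed function of $y$. Let $\beta=1/L$ for a large integer $L$, and take an $\eta$-code with $\eta\le\beta^2$. Let $X$ be a random set of coordinates, independent of $y$, that contains each coordinate independently with probability $\beta$.

In the first experiment, $w$ applies $\mu'$ on $X$, and all other maps are the identity. Call the output $z'$. In the second, $x$ applies $\mu$ on $X$, and all other maps are the identity. Call the output $z$. Given $X$, each of $z$ and $z'$ determines the other. From now on $P_i=\varphi_i(Y_i,X)$ refers to the first experiment, while $E_i$ and $Z_i$ refer to the second. The messages $Y_i$ are the same in both.

Each symbol of $z$ or $z'$ has $\chi^2$-divergence at most $R\beta^2$ from uniform. So $H(z)$ and $H(z')$ are at least $k(\log R-2R\beta^2)$. Put $\delta=(2R+m+1)\beta^2k$. We have $H(z'\mid P)\le\eta k$ and $H(z\mid Z)\le\eta k$. With no erasure, we also have $H(y\mid Y)\le\eta k$. As in Lemma~\ref{lem:tools}.2, it follows that
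\begin{equation}\label{eq:sat}
H(P\mid z')\le\delta,\qquad H(Z\mid z)\le\delta,\qquad I(Y_i;Y_{-i})\le\delta.
\end{equation}

Fix $i\ge1$ and put $V=(X,Y_{-i})$. Then $I(Y_i;V)\le\delta$. The variable $V$ determines $E_i$ and $Z_{-i}$, so
\begin{equation}\label{eq:PZ}
H(P_i\mid Z_i,V)\le H(z\mid Z)+H(P\mid z,X)\le2\delta.
\end{equation}

\emph{The crossing says little about $X$.} Given $X$, the pair $(E_i,Y_i)$ determines $Z_0$ and $Z_i$. Hence
\[
H(z\mid X)\le\eta k+H(E_i,Y_i\mid X)+(m-2)k(\lambda+\eta).
\]
Since $H(z\mid X)=k(\log R-\beta\kappa)$ and $H(E_i,Y_i)\le2k(\lambda+\eta)$, we get $I(X;E_i,Y_i)\le\beta\kappa k+\delta$.

Let $\tilde V=(\tilde X,\tilde Y_{-i})$ be a copy of $V$ that is conditionally independent of $(X,y)$ given $(E_i,Y_i)$. Then $I(X;\tilde X)\le\beta\kappa k+\delta$. If $X$ and $\tilde X$ were independent, the mean of $\beta^{-|X\cap\tilde X|}$ would be at most $(1+\beta)^k$. The variational formula for relative entropy therefore gives
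\[
I(X;\tilde X)\ge\E|X\cap\tilde X|\log L-2\beta k.
\]
With $O(\cdot)$ depending only on $R$ and $m$, we conclude that
\begin{equation}\label{eq:overlap}
\E|X\cap\tilde X|=O(\beta k/\log L).
\end{equation}

\emph{Little is erased on wire $i$.} Put $\tilde P_i=\varphi_i(Y_i,\tilde X)$. Since $Z_i$ is a function of $(E_i,Y_i)$, the bound \eqref{eq:PZ} applies to the copy and gives $H(\tilde P_i\mid Z_i,\tilde V)\le2\delta$.

Run the first experiment on $(\tilde X,y)$, and call its output $\tilde z'$. The messages $\varphi_j(Y_j,\tilde X)$ are determined by $(\tilde P_i,V,\tilde V)$, so $H(\tilde z'\mid\tilde P_i,V,\tilde V)\le\eta k$. This holds although $\tilde X$ and $y$ may be dependent, because an $\eta$-code works for every distribution. Together with the two sets, $z$ and $\tilde z'$ reveal $y$ outside $X\cap\tilde X$. Using $H(Z_i\mid z)\le\delta$, we obtain
\[
H(y\mid z,V,\tilde V)\le4\delta+\E|X\cap\tilde X|\log R.
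\]

We remove the extra conditioning in two steps. First, $z$ is a function of $(y,V)$ and $E_i$ is a function of $V$. So
\[
I(y;\tilde V\mid z,V)\le I(y;\tilde V\mid V)\le H(\tilde V\mid E_i)-H(\tilde V\mid E_i,Y_i)=I(V;Y_i\mid E_i)\le\delta.
\]
Second, given $X$, each $P_j$ is a function of $Y_j$ alone. So $I(Y_i;Y_{-i}\mid P,X)\le\delta$, and
\[
I(Y_i;Y_{-i}\mid z,X)\le I(Y_i;Y_{-i}\mid P,X)+H(P\mid z,X)+H(z\mid P,X)\le3\delta.
\]
Combining these estimates with \eqref{eq:overlap},
\begin{equation}\label{eq:noerase}
H(Y_i\mid z,X)\le8\delta+\E|X\cap\tilde X|\log R=O(\beta k/\log L).
\end{equation}

\emph{The contradiction.} Assign the coordinates independently and uniformly to $L$ classes $X^1,\dots,X^L$, each of which is distributed as $X$. The symbols of $y$ are independent given $\mu y$. For each assignment, the chain rule therefore gives
\[
H(Y_i\mid\mu y)=I(Y_i;y\mid\mu y)\le\sum_{l=1}^LH(Y_i\mid\mu y,\ y\text{ outside }X^l).
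\]
Averaging and using \eqref{eq:noerase}, we get $H(Y_i\mid\mu y)\le L\,H(Y_i\mid z,X)=O(k/\log L)$ for every $i\ge1$. Thus
\[
\kappa k=H(y\mid\mu y)\le\eta k+H(Y_0)+\sum_{i\ge1}H(Y_i\mid\mu y)\le k\lambda+O(k/\log L).
\]
For large $L$ this contradicts $\lambda<\kappa$.
\end{IEEEproof}

\begin{remark}
For the binary maximum of three inputs, $\kappa=\log R=1$ and $m=2$ suffices. The network is then the reverse butterfly studied in \cite{GYYL}, with a third source joining the two edges that leave one of the original sources.
\end{remark}

\subsection{Completion of the Proofs}

\begin{IEEEproof}[Proof that (a) implies (c)]
By Lemma~\ref{lem:hub}, $f$ is cut-tight. If $R=q^s$, it is the identity. If $t=s$, it is a diagonal quotient by an abelian group, by Lemmas~\ref{lem:latin} and~\ref{lem:abelian}. Otherwise $t=2$ by Lemma~\ref{lem:shift}, so $q\le R<q^2$. By the hypothesis of the theorem, $R=q$ or $s\ge5$. Lemmas~\ref{lem:monoid} and~\ref{lem:group} then show that $\mM$ is an abelian group.

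Suppose that $R>q$. For $j\ne l$ in $\{3,4,5\}$, the class of $(x_j,x_l)$ corresponds to the product $T_j(x_j)T_l(x_l)$ in a group. So $f_{\{j,l\}}$ is Latin. Lemma~\ref{lem:power}, applied to $f_{\{3,4,5\}}$, gives $R=q$, a contradiction.

Hence $R=q$, and $T_j$ is a bijection onto $\mM$ for each $j\ge2$. Since $w_{\{2\}}=q$, the group $\mM$ acts transitively on $\mO$ by \eqref{eq:prod}. As $|\mM|=|\mO|$, the action is regular. Fix $y_0\in\mO$, and define the bijection $T_1$ by $f(x_1,a)=T_1(x_1)y_0$. Then $f(x)=\bigl(\prod_{i=1}^sT_i(x_i)\bigr)y_0$, which is an abelian sum.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:main}]
The listed functions satisfy (a), by Section~\ref{sec:ach}. Conversely, let $f$ satisfy (a), so that it is cut-tight. Note that a diagonal quotient has at least $q^{s-1}>q$ values.

1) The block $K_{S\setminus\{1\}}$ is a function of $f(x)$, so it is a symmetric function of $x$. It does not depend on $x_1$, so it is constant. By Lemma~\ref{lem:basic}.3, $R\le q$, and Theorem~\ref{thm:main} applies.

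2) By Lemma~\ref{lem:basic}.1, $R_{\{i\}}=w_{\{i\}}=2$ for every $i$. So $f$ is homogeneous with $R=q=2$, and Theorem~\ref{thm:main} applies.

3) Here $q=2$, and we need only exclude $R=3$. In that case $f_{\{1,2\}}$ is cut-tight with three values, by Lemmas~\ref{lem:basic} and~\ref{lem:span}. By Lemma~\ref{lem:basic}.3, its partitions $K_{\{1\}}$ and $K_{\{2\}}$ both have two blocks. So it determines both of its arguments, which requires four values.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

Among homogeneous functions of five or more sources, the strong-partition bound is tight on every network only for abelian sums and for diagonal quotients by abelian groups. The same holds from three sources on for symmetric functions, two-valued functions and functions of binary inputs. Within these classes, a max-flow min-cut theorem holds exactly when the function is built from an abelian group in one of these two ways.

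Three cases are not settled here. They are the functions that are not homogeneous, the general functions of three or four sources with $q<R<q^2$, and the functions of two sources. The last case includes the capacity of the two-source binary maximum on the reverse butterfly. Our proofs of cancellation and commutativity both use a third source in an essential way. We also do not know how large the ratio between the bound and the capacity can be for the maximum function.

\begin{thebibliography}{99}
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{KEHM} R. Koetter, M. Effros, T. Ho, and M. M\'edard, ``Network codes as codes on graphs,'' in \emph{Proc. CISS}, 2004.
\bibitem{AFKZ} R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:0912.2820.
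\bibitem{HTYG} C. Huang, Z. Tan, S. Yang, and X. Guang, ``Comments on cut-set bounds on network function computation,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1501.01084.
\bibitem{GYYL} X. Guang, R. W. Yeung, S. Yang, and C. Li, ``Improved upper bound on the network function computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1710.02252.
\bibitem{GZ} X. Guang and R. Zhang, ``Zero-error distributed function compression for binary arithmetic sum,'' arXiv:2305.06619.
\bibitem{GSZ} X. Guang, X. Sun, and R. Zhang, ``Distributed source coding for compressing vector-linear functions,'' preprint, 2025.
\bibitem{ZYG} R. Zhang, J. Yang, and X. Guang, ``Asymmetric zero-error distributed function compression: A set-theoretic approach,'' arXiv:2612.16398.
\bibitem{XG} M. Xu and G. Ge, ``Linear network codes for vector-linear network function computation over three-layer networks,'' arXiv:2608.01566.
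\bibitem{AF} R. Appuswamy and M. Franceschetti, ``Computing linear functions by linear coding over networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1102.4825.
\bibitem{GK} P. G\'acs and J. K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol. 2, 1973.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{ABH} J. Acz\'el, V. D. Belousov, and M. Hossz\'u, ``Generalized associativity and bisymmetry on quasigroups,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 11, 1960.
\bibitem{Matus} F. Mat\'u\v{s}, ``Matroid representations by partitions,'' \emph{Discrete Math.}, vol. 203, 1999.
\bibitem{KM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, 2003.
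\end{thebibliography}
\end{document}
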